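\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\op}[1]{\overline{#1}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\MSO}{MSO}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tift}{TIFT}

\title{Gerbes, cochains and thin-invariant field theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bunke, Turner and Willerton proved that gerbes with connection on a
smooth manifold correspond to rank one thin-invariant field theories.
We give a short proof, by showing that once a basis vector has been
chosen over each loop, such a theory is simply the evaluation of a
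singular two-cochain.
\end{abstract}

\section*{Introduction}

The aim of this paper is to give a short proof of the theorem of
Bunke, Turner and Willerton \cite[Theorem~6.3]{BTW} that identifies
gerbes with connection and thin-invariant field theories. The idea is
that both are ways of looking at a singular two-cochain. We start with
an informal account of the two sides, and of how they have been
compared before.

\subsection*{Gerbes}

A gerbe with connection on a manifold $X$ has a curvature three-form
and a holonomy, which assigns a non-zero complex number to each smooth
two-cycle. The holonomy of a boundary is found by integrating the
curvature. Homomorphisms on two-cycles with this property are the
differential characters of Cheeger and Simons \cite{CS}, and they
classify gerbes with connection \cite{Brylinski,Gajer}. A character can
always be extended from two-cycles to all two-chains, and we will call
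such an extension a \emph{potential}.

\subsection*{Thin-invariant field theories}

A thin-invariant field theory assigns a complex line to each collection
of loops in $X$ and a linear isomorphism to each surface in $X$ running
between two collections. It respects gluing and disjoint union, and
its value on the boundary of a three-manifold is again found by
integrating a three-form.

The proof in \cite{BTW} that these theories correspond to gerbes has
three parts. Theories with trivial holonomy are identified with
monoidal functors on $H_1(X)$, and these with the group
$\Ext(H_1(X),\bC^\times)$, which vanishes. A theory with given holonomy
is assembled from two special constructions, one for $H_1(X)=0$ and one
for vanishing Dixmier--Douady class, by way of a manifold approximating
$K(\bZ,3)$. Finally, holonomy on surfaces is compared with holonomy on
cycles.

The closest later work is that of Turner \cite{Turner}, who classified
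chain field theories, in which cycles and chains take the place of
loops and surfaces. He constructs such a theory by extending a
character to all chains, and shows that the choice of extension does
not matter. We borrow both of these steps, together with the device of
evaluating a cochain on fundamental chains of cobordisms, which is
found in Freed and Quinn \cite{FQ} and Turaev \cite{Turaev}. Turner's
proof of injectivity repeats the $\Ext$ argument of \cite{BTW}, and his
theorem does not say whether a theory defined only on surfaces extends
to chains. In other directions, Bunk and Waldorf \cite{BW} construct
field theories from bundle gerbes by transgression, referring to
\cite{BTW} for the classification, and related descriptions of
invertible theories by their values on closed manifolds are given in
\cite{Yonekura,YY}.

\subsection*{Outline of this paper}

We prove the following statement, with no restriction on the topology
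of the manifold.

\begin{mainthm}
For any smooth finite dimensional manifold $X$, the group of
isomorphism classes of thin-invariant field theories on $X$ is
isomorphic to the group of equivalence classes of gerbes with
connection on $X$. The isomorphism preserves holonomy and curvature.
\end{mainthm}

Sections~\ref{sec:basic} and~\ref{sec:gerbes} set up chains and
potentials. In Section~\ref{sec:tift} we see that a potential $\theta$
defines a theory $E_\theta$, and that this is trivial exactly when
$\theta$ is trivial on cycles. The new step is
Proposition~\ref{prop:onto}, which says that every theory is isomorphic
to some $E_\theta$. To prove it we take the formula that
\cite[Appendix~A]{BTW} uses for closed surfaces and apply it to
surfaces with outputs as well. This one calculation replaces both the
classification of theories with trivial holonomy and the separate
comparison of surfaces with cycles. No group extensions,
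Dixmier--Douady classes or classifying spaces appear.

No result of \cite{BTW} or \cite{Turner} is assumed. We rely on three
classical facts, all of which are also used in \cite{BTW}: bordism
agrees with homology in low degrees, $\bC^\times$ is divisible, and
gerbes are classified by differential characters. An appendix gives the
version of the theorem in which a gerbe is recorded by its holonomy on
closed surfaces.

\section{Basic definitions}\label{sec:basic}

Throughout, $X$ is a smooth finite dimensional manifold, maps are
smooth, forms are complex valued, and surfaces and three-manifolds are
compact and oriented. We write $C_k(X)$ for the group of smooth
singular $k$-chains with integer coefficients and $Z_k(X)$ for the
subgroup of cycles. These chains compute the ordinary homology
$H_k(X)$.

\subsection{Bordism}

Let $\MSO_n(X)$ be the bordism group of maps from closed oriented
$n$-manifolds to $X$. By Whitney approximation it makes no difference
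whether continuous or smooth maps are used. The next fact is classical
\cite{Thom,CF}.

\begin{lem}\label{lem:bordism}
The map $\MSO_n(X)\to H_n(X)$ which pushes forward the fundamental
class is bijective for $n=2$ and surjective for $n=3$.
\end{lem}

\begin{proof}
It is the edge map of the Atiyah--Hirzebruch spectral sequence, in
which $E^2_{p,q}=H_p(X;\MSO_q(\mathrm{pt}))$. Rows $q=1,2$ vanish, as
circles bound discs and closed surfaces bound handlebodies. So no
non-zero differential leaves $E^2_{n,0}=H_n(X)$ for $n\le3$, and
$E^2_{2,0}$ is the only term in total degree two.
\end{proof}

\subsection{$X$-surfaces and thin cobordisms}

The definitions here are those of \cite{BTW}. A \emph{loop} is a map
$S^1\to X$. An \emph{$X$-surface} is a map $g\colon\Sigma\to X$ from a
surface whose boundary circles are parametrised and divided into a list
of \emph{inputs} and a list of \emph{outputs}. The outputs carry the
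boundary orientation and the inputs the opposite one. Each circle has a
collar on which $g$ is constant in the normal direction. Thus $g$ runs
from one finite sequence of loops to another, and we write
$g\colon\gamma\to\gamma'$. Reversing the orientation of $\Sigma$ and
exchanging inputs with outputs gives $\op g\colon\gamma'\to\gamma$.

An \emph{$X$-three-manifold} is a map $v\colon V\to X$ from a
three-manifold. Its boundary $\partial v$ is a closed $X$-surface,
possibly empty. We need not insist that $v$ is constant across a
collar, since collapsing a collar onto $\partial V$ arranges this
without changing $\partial v$ or the integral of any three-form.

Two $X$-surfaces $g,g'\colon\gamma\to\gamma'$ are \emph{thin cobordant}
if gluing $g$ to $\op{g'}$ along the whole boundary gives $\partial w$
for an $X$-three-manifold $w$ whose differential has rank at most two
everywhere. They are \emph{thin homotopic} if the domain of $w$ can be
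taken to be $\Sigma\times[0,1]$, with its corners rounded.

The category $\cT_X$ has the finite sequences of loops as objects. Its
morphisms are $X$-surfaces up to collar-preserving diffeomorphism and
thin homotopy, and they are composed by gluing. The identity
$\Id_\gamma$ consists of constant cylinders on the loops of $\gamma$.
Disjoint union makes $\cT_X$ a strict symmetric monoidal category,
whose symmetries are identity cylinders with their outputs renumbered.

\subsection{Chains of $X$-surfaces}

Regard a loop $\ell$ as the singular one-simplex
$t\mapsto\ell(e^{2\pi it})$, and for $\gamma=(\ell_1,\dots,\ell_n)$ put
\[
  [\gamma]:=\ell_1+\dots+\ell_n\in C_1(X).
\]
Distinct loops are distinct basis elements of $C_1(X)$, so
$[\gamma]=[\gamma']$ only if $\gamma'$ is a reordering of $\gamma$.

Given an $X$-surface $g\colon\gamma\to\gamma'$ with domain $\Sigma$,
choose $z\in C_2(\Sigma)$ representing the fundamental class in
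$H_2(\Sigma,\partial\Sigma)$, such that $\partial z$ is exactly the sum
of the output circles minus the sum of the input circles. Any
representative can be brought into this form by adding a chain in
$\partial\Sigma$. We call $x=g_*z$ a \emph{chain of $g$}. It satisfies
\[
  \partial x=[\gamma']-[\gamma].
\]
The set of chains of $g$ is unchanged by a collar-preserving
diffeomorphism, or by renumbering the boundary circles.

\begin{lem}\label{lem:chains}
Let $x$ and $y$ be chains of $X$-surfaces $g$ and $h$.
\begin{enumerate}
\item[(a)] Any other chain of $g$ has the form $x+\partial b$, where
$\int_b c=0$ for every three-form $c$.
\item[(b)] The chain $-x$ is a chain of $\op g$. The sum $x+y$ is a
chain of $g\sqcup h$, and of any $X$-surface obtained from $g\sqcup h$
by gluing outputs to matching inputs.
\item[(c)] If $g=\partial v$, then $x=\partial b$ for some $b$ with
$\int_b c=\int_V v^*c$ for every three-form $c$.
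\end{enumerate}
\end{lem}

\begin{proof}
(a) Two choices of $z$ differ by a cycle which vanishes in
$H_2(\Sigma,\partial\Sigma)$. As $H_2(\partial\Sigma)=0$, this cycle is
$\partial a$ for some $a\in C_3(\Sigma)$. Take $b=g_*a$ and note that
$g^*c=0$.

(b) The boundary terms on glued circles cancel, and the property of
representing the fundamental class can be checked at one interior
point of each component.

(c) Choose $a\in C_3(V)$ representing the fundamental class of
$(V,\partial V)$, add a chain in $\partial V$ to make $\partial a=z$,
and take $b=v_*a$.
\end{proof}

Bordism supplies a converse to (c).

\begin{lem}\label{lem:fill}
If a closed $X$-surface $g$ has a chain of the form $\partial b$, then
$g=\partial v$ for an $X$-three-manifold $v\colon V\to X$ with
$\int_V v^*c=\int_b c$ for every closed three-form $c$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:bordism} in degree two, $g=\partial v_0$ for some
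$v_0$. Lemma~\ref{lem:chains}(c) gives a chain $b_0$ with
$\partial b_0=\partial b$ and the same integrals as $v_0$. By
Lemma~\ref{lem:bordism} in degree three, the class of the cycle $b-b_0$
is represented by a closed $X$-three-manifold $v_1$. Take
$v=v_0\sqcup v_1$.
\end{proof}

\section{Gerbe holonomy}\label{sec:gerbes}

A homomorphism $f\colon Z_2(X)\to\bC^\times$ is a \emph{differential
character} if there is a closed three-form $c$, its \emph{curvature},
such that
\begin{equation}\label{eq:character}
  f(\partial b)=\exp\Bigl(2\pi i\int_b c\Bigr)
  \qquad\text{for all } b\in C_3(X).
\end{equation}
Holonomy is a curvature-preserving isomorphism from the group of gerbes
with connection, up to equivalence, to the group $\widehat H^3(X)$ of
differential characters; see \cite[Sections~1.5 and~5.3]{Brylinski} and
\cite{Gajer}. The holonomy of a gerbe around a closed $X$-surface is
the value of its character on a chain of that surface. Like
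\cite{BTW}, we use this classification to identify the two groups, and
we need nothing else about gerbes.

\begin{defn}
A \emph{potential} is a homomorphism $\theta\colon C_2(X)\to\bC^\times$
whose restriction to $Z_2(X)$ is a differential character. The
potentials form a group $P(X)$ under multiplication.
\end{defn}

\begin{lem}\label{lem:extend}
Let $N$ be a submonoid of an abelian group $A$. Every monoid
homomorphism $\phi\colon N\to\bC^\times$ extends to a homomorphism
$A\to\bC^\times$.
\end{lem}

\begin{proof}
The formula $\phi(m-n)=\phi(m)/\phi(n)$ is well defined and extends
$\phi$ to the subgroup generated by $N$. It then extends to $A$,
because a divisible abelian group is injective.
\end{proof}

In particular, the restriction map $P(X)\to\widehat H^3(X)$ is
surjective.

\section{Thin-invariant field theories}\label{sec:tift}

\begin{defn}[\cite{BTW}]
A \emph{thin-invariant field theory} on $X$ is a symmetric monoidal
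functor $E$ from $\cT_X$ to the category of complex lines and linear
isomorphisms, for which there is a closed three-form $c$, its
\emph{curvature}, such that
\begin{equation}\label{eq:theory}
  E(\partial v)=\exp\Bigl(2\pi i\int_V v^*c\Bigr)
\end{equation}
for every $X$-three-manifold $v\colon V\to X$. Here the value of $E$ on
a closed $X$-surface is an automorphism of the line $E(\emptyset)$, and
so is a number, called the \emph{holonomy}. An \emph{isomorphism} of
theories is a monoidal natural isomorphism.
\end{defn}

We write $\Tift(X)$ for the group of isomorphism classes under tensor
product. Its unit is the \emph{trivial} theory, which sends every
object to $\bC$ and every morphism to the identity.

Given a potential $\theta$, put $E_\theta(\gamma):=\bC$ for every object
$\gamma$, with the canonical monoidal structure, and put
\[
  E_\theta(g):=\theta(x),\qquad\text{where $x$ is a chain of $g$.}
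\]

\begin{prop}\label{prop:construct}
The above defines a thin-invariant field theory with the same curvature
as $\theta$, and $\theta\mapsto E_\theta$ is a homomorphism
$P(X)\to\Tift(X)$.
\end{prop}

\begin{proof}
By \eqref{eq:character} and Lemma~\ref{lem:chains}(a), the number
$\theta(x)$ does not depend on the choice of $x$. By part (c) of that
lemma, \eqref{eq:theory} holds. If $w$ is a thin cobordism between
$X$-surfaces with chains $x$ and $x'$, then $x-x'$ is a chain of
$\partial w$ and $w^*c=0$, so $\theta(x)=\theta(x')$. Hence $E_\theta$
is defined on the morphisms of $\cT_X$.

By part (b) it is multiplicative under composition and disjoint union.
An identity morphism is idempotent, so it is sent to $1$. A symmetry
has the same chains as an identity, so it is also sent to $1$. Thus
$E_\theta$ is a symmetric monoidal functor. Finally, multiplication
$\bC\otimes\bC\to\bC$ is an isomorphism
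$E_\theta\otimes E_{\theta'}\to E_{\theta\theta'}$.
\end{proof}

\begin{prop}\label{prop:kernel}
For a potential $\theta$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\theta$ is trivial on $Z_2(X)$;
\item[(ii)] $E_\theta$ is isomorphic to the trivial theory;
\item[(iii)] $E_\theta(g)=1$ for every closed $X$-surface $g$.
\end{enumerate}
\end{prop}

\begin{proof}
Assume (i). Then $\theta=\eta\circ\partial$ for a homomorphism $\eta$
on $\partial C_2(X)$, which we extend to $C_1(X)$ by
Lemma~\ref{lem:extend}. For $g\colon\gamma\to\gamma'$ we have
$E_\theta(g)\,\eta([\gamma])=\eta([\gamma'])$, and $\eta([\gamma])$ is
multiplicative under disjoint union. So multiplication by
$\eta([\gamma])$ is an isomorphism from the trivial theory to
$E_\theta$, proving (ii).

Isomorphic theories have the same holonomy, so (ii) implies (iii).

Assume (iii). By \eqref{eq:theory}, the integral of the curvature $c$
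over any three-ball in $X$ is an integer. As the ball is shrunk to a
point this integer varies continuously, so it is zero. Hence $c=0$, and
$\theta$ is trivial on boundaries. By Lemma~\ref{lem:bordism} every
two-cycle is the sum of a boundary and a chain of a closed
$X$-surface, which gives (i).
\end{proof}

\section{Thin-invariant field theories and gerbes}

\subsection{Recovering a potential}

It remains to see that the theories just constructed are the only ones.

\begin{prop}\label{prop:onto}
Every thin-invariant field theory $E$, with curvature $c$, is
isomorphic to $E_\theta$ for a potential $\theta$ with curvature $c$.
\end{prop}

\begin{proof}
\emph{Step 1: choosing bases.}
Pick a non-zero vector $u_\ell\in E(\ell)$ for each loop $\ell$. For
$\gamma=(\ell_1,\dots,\ell_n)$ let $u_\gamma\in E(\gamma)$ be the image
of $u_{\ell_1}\otimes\dots\otimes u_{\ell_n}$ under the monoidal
structure of $E$, with $u_\emptyset$ the image of $1\in\bC$. For
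$g\colon\gamma\to\gamma'$ define $e(g)\in\bC^\times$ by
\[
  E(g)u_\gamma=e(g)u_{\gamma'}.
\]
Since $E$ is a symmetric monoidal functor, $e$ is multiplicative under
composition and disjoint union, and is $1$ on identities and
symmetries. In particular, renumbering the outputs of $g$ does not
change $e(g)$. On closed $X$-surfaces $e$ is the holonomy of $E$.

It is enough to find a potential $\theta$ with $\theta(x)=e(g)$
whenever $x$ is a chain of $g$, for then the maps $1\mapsto u_\gamma$
form an isomorphism $E_\theta\to E$.

\emph{Step 2: surfaces without inputs.}
Let $N\subset C_2(X)$ consist of the sums $y+\partial b$, where $y$ is
a chain of an $X$-surface $h$ without inputs and $b\in C_3(X)$. Put
\begin{equation}\label{eq:theta}
  \theta(y+\partial b):=e(h)\exp\Bigl(2\pi i\int_b c\Bigr).
\end{equation}
To see that this is well defined, suppose that
$y+\partial b=y'+\partial b'$, with $y'$ a chain of another such
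$X$-surface $h'$. Then $\partial y=\partial y'$, so after renumbering
we may assume that $h$ and $h'$ have the same outputs. The closed
$X$-surfaces $\op{h'}\circ h$ and $\op{h'}\circ h'$ have chains
$y-y'=\partial(b'-b)$ and $y'-y'=\partial 0$ respectively. So
Lemma~\ref{lem:fill} and \eqref{eq:theory} give
\[
  e(\op{h'})\,e(h)=\exp\Bigl(2\pi i\int_{b'-b}c\Bigr)
  \qquad\text{and}\qquad
  e(\op{h'})\,e(h')=1.
\]
Dividing the first equation by the second shows that the two values of
\eqref{eq:theta} agree.

Taking disjoint unions shows that $N$ is a submonoid and that $\theta$
is a homomorphism on it. Extend $\theta$ to $C_2(X)$ by
Lemma~\ref{lem:extend}. The case of \eqref{eq:theta} in which $h$ is
empty says that $\theta$ is a potential with curvature $c$.

\emph{Step 3: arbitrary surfaces.}
Let $x$ be a chain of $g\colon\gamma\to\gamma'$. Regarding both ends of
each cylinder of $\Id_\gamma$ as outputs gives an $X$-surface
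$h\colon\emptyset\to\gamma\sqcup\gamma^*$, where $\gamma^*$ consists of
the loops of $\gamma$ run backwards. Let $y$ be a chain of $h$. Gluing
$g$ to the outputs $\gamma$ of $h$ gives an $X$-surface without inputs,
which has the chain $x+y$ and represents
$(g\sqcup\Id_{\gamma^*})\circ h$. By Step~2,
\[
  \theta(x)\theta(y)=\theta(x+y)=e(g)e(h)=e(g)\theta(y),
\]
and so $\theta(x)=e(g)$.
\end{proof}

\subsection{The Main Theorem}

\begin{thm}\label{thm:main}
For any smooth finite dimensional manifold $X$, the group of
isomorphism classes of thin-invariant field theories on $X$ is
isomorphic to the group of equivalence classes of gerbes with
connection on $X$. The isomorphism preserves holonomy and curvature.
\end{thm}

\begin{proof}
Consider the two homomorphisms
\[
  \Tift(X)\longleftarrow P(X)\longrightarrow\widehat H^3(X),
\]
which send $\theta$ to $E_\theta$ and to $\theta|_{Z_2(X)}$. They are
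surjective by Proposition~\ref{prop:onto} and Lemma~\ref{lem:extend},
and they have the same kernel by Proposition~\ref{prop:kernel}. Hence
$E_\theta\mapsto\theta|_{Z_2(X)}$ is an isomorphism. Both sides have
the curvature of $\theta$, and both have holonomy $\theta(x)$ around a
closed $X$-surface with chain $x$.
\end{proof}

\appendix
\section{Appendix: Holonomy on closed surfaces}

In the body of \cite{BTW} a gerbe is recorded by its \emph{surface
holonomy}. This is a $\bC^\times$-valued function $S$ on closed
$X$-surfaces which is diffeomorphism invariant, is multiplicative under
disjoint union, and satisfies \eqref{eq:theory} for some closed
three-form. The argument above also proves the theorem in that form,
and does so without the classification quoted in
Section~\ref{sec:gerbes}.

\begin{thm}
Restriction to closed $X$-surfaces is an isomorphism from $\Tift(X)$ to
the group of surface holonomies.
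\end{thm}

\begin{proof}
It is a homomorphism, and it is injective by
Propositions~\ref{prop:onto} and~\ref{prop:kernel}. Given $S$, carry
out Step~2 of the proof of Proposition~\ref{prop:onto} with $S$ in
place of $e$, allowing only closed $X$-surfaces $h$. For these,
composition is disjoint union and there is nothing to renumber, so the
step uses only the stated properties of $S$. It yields a potential
$\theta$ for which $E_\theta$ has holonomy $S$.
\end{proof}

\end{document}
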